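\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SPACE}{\mathsf{SPACE}}
\newcommand{\cone}{\mathsf{cone}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\cur}{\mathsf{cur}}
\newcommand{\prev}{\mathsf{prev}}

\title{Barriers in Anonymous Networks:\\ Exactly What Finite Automata Can Compute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which functions of the label counts can be computed by an anonymous network of
deterministic finite automata. With port numbers, they are the functions that depend only on the
label frequencies and can be evaluated in deterministic space $O(n)$, where $n$ is the number of
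nodes. Without port numbers, under any fixed degree bound of at least three, the space bound becomes
$O(\log n)$. The first result answers a question of Hendrickx, Olshevsky, and Tsitsiklis. The second
completes the bounded-degree classification of Czerner, Guttenberg, Helfrich, and Esparza. The
earlier algorithms in both models evaluate linear tests. Our algorithm keeps track of fractional
ownership of the input and redistributes that ownership at barriers until all owners hold the same
amount.
\end{abstract}

\section{Introduction}

The nodes of an anonymous network have no names, run the same deterministic program, and talk only
to their neighbors. Each node starts with a label, such as a vote or a sensor reading, and all nodes
must eventually agree on some function of the label counts. Symmetry limits what they can do. A ring
cannot be told apart from a ring that repeats the same pattern twice, so the answer can depend only
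on the relative frequencies of the labels. For nodes with unbounded memory this is essentially the
only obstacle \cite{HOT,CBLM}.

What remains possible when the memory of a node may not grow with the network? This question has been
studied in two models. Hendrickx, Olshevsky, and Tsitsiklis \cite{HOT} consider finite automata that
distinguish their neighbors by port numbers. They show how to compute every function whose level sets
are described by rational linear inequalities on the frequencies, and they leave the exact class of
computable functions open. Czerner, Guttenberg, Helfrich, and Esparza \cite{CGHE} study the portless
automata of Esparza and Reiter \cite{ER}. On graphs of bounded degree they determine the power of
every class but one. The exception is $\mathsf{DAf}$, whose automata can count their neighbors but
must cope with an adversarial scheduler. For this class they prove that homogeneous linear
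inequalities are decidable and that only properties of the frequencies can be. Properties such as
``the number of $a$'s divides the number of $b$'s'' fall in the gap. To our knowledge both problems
have remained open. We solve them here.

Our algorithm has an analogue in program verification. Hobor and Gherghina \cite{HG} view a
barrier as a small state machine whose transitions reassign fractional ownership of memory among all
participating threads at once, leaving the total unchanged. Each thread can then be analyzed alone
between two barriers. We describe the input of a network in similar terms. The owners are a set $S$ of nodes
called \emph{roots}, and every label is divided in fractional shares among the roots nearest to it.
Write $W_S(r)$ for the vector of amounts owned by root $r$, and $x$ for the vector of label counts.
When a barrier replaces $S$ by a smaller set $S'$, the shares are reassigned and
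\begin{equation}\label{eq:conserve}
  \sum_{r\in S} W_S(r) \quad=\quad x \quad=\quad \sum_{r\in S'} W_{S'}(r).
\end{equation}
Between barriers, roots compare their holdings with those of nearby roots, and the losers resign.
Once nobody resigns, all roots hold the same vector, and \eqref{eq:conserve} gives
\begin{equation}\label{eq:equal}
  W_S(r) \quad=\quad x/|S| \qquad\text{for every } r\in S.
\end{equation}
Each root then owns an exact scale model of the input, although it knows neither $|S|$ nor the size
of the network.

Two difficulties remain. No node can detect that the whole network has reached a barrier, and no node
has room to store $W_S(r)$. We overcome the first by showing that barriers among neighbors are as good
as global ones. We overcome the second by producing $W_S(r)$ one digit at a time and storing the
digits in the region that $r$ owns. That region turns out to be just large enough.

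\paragraph{Contributions.}
\begin{enumerate}[(1)]
\item We prove a barrier rule that lets finite automata run nested loops of phases as if the phases
  were separated by global barriers, under any fair scheduler.
\item We show that portless automata on graphs of bounded degree compute every frequency-based
  function that can be evaluated in logarithmic space.
\item We show that automata with ports compute every frequency-based function that can be evaluated
  in linear space, on all graphs, with $O(d)$ bits at a node of degree $d$.
\item We prove that both results are exact. In particular, port numbers strictly increase the set of
  functions that finite automata can compute.
\end{enumerate}

\paragraph{Relation to Earlier Work.} From \cite{HG} we take the language of barriers and ownership used above. We
do not use its program logic or its soundness theorem. The restriction to frequencies is known
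\cite{HOT,CGHE}, and the special case of oriented rings is essentially due to Bacquey \cite{Bac14}. We
credit the other ingredients in \S\ref{sec:related}.

\section{Networks, Automata, Functions, and Shares}\label{sec:prelim}

\subsection{Networks and Automata}

Fix a finite set $\Lambda$ of labels and a finite set $Y$ of outputs. A \emph{network} is a finite
connected simple graph with at least three nodes, each carrying a label. A node of degree $d$ numbers
its edges $1,\dots,d$ in an arbitrary way; these numbers are its \emph{ports}. The \emph{count vector}
$x\in\N^\Lambda$ records how often each label occurs. We write $|x|$ for the sum of its entries.

An \emph{automaton with ports} has a finite message alphabet $M$. For each degree $d$ it has a finite
state set $Q_d$ and four maps:
\[
\begin{array}{llll}
\text{initial state:} & \Lambda\to Q_d, \qquad & \text{output:} & Q_d\to Y,\\
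\text{messages:} & Q_d\to M^d, & \text{transition:} & Q_d\times M^d\to Q_d.
\end{array}
\]
A node displays one message on each of its edges. When it is activated, it applies the transition
map to its state and the messages displayed to it, listed by its own ports. This is the model of
\cite{HOT}.

A \emph{portless automaton of degree $\Delta$} runs only on networks of maximum degree at most
$\Delta$. It has a single finite state set, with one initial-state map and one output map. The next
state of an activated node depends on its own state and on the multiset of its neighbors' states.

A \emph{schedule} is an infinite sequence of sets of nodes; the nodes in one set are activated
simultaneously. A schedule is \emph{fair} if it activates every node infinitely often,
\emph{sequential} if every set is a singleton, and \emph{synchronous} if every set contains all
nodes. The model of \cite{HOT} uses the synchronous schedule. Portless automata with two outputs,
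under fair schedules, form the class $\mathsf{DAf}$ of \cite{CGHE} on graphs of bounded degree.

\subsection{Functions}

Let $\varphi$ map the vectors $x\in\N^\Lambda$ with $|x|\ge3$ to $Y$. An automaton \emph{computes}
$\varphi$ under a class of schedules if, for every network on which it runs and every schedule in the
class, every node eventually outputs $\varphi(x)$ forever.

We call $\varphi$ \emph{frequency-based} if $\varphi(mx)=\varphi(x)$ for all integers $m\ge1$. It then
takes the same value on any two proportional vectors. We write $\varphi\in\SPACE(s(n))$ if a
deterministic Turing machine computes $\varphi(x)$ from the binary form of $x$ in space $O(s(|x|))$.
Thus $\SPACE(\log n)$ allows space linear in the length of the binary input.

\begin{theorem}\label{thm:main}
Fix one of three classes of schedules: the synchronous one, the fair sequential ones, or all fair
ones.
\begin{enumerate}[(1)]
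\item An automaton with ports computes $\varphi$ if and only if $\varphi$ is frequency-based and in
  $\SPACE(n)$. In that case $O(d)$ bits of state suffice at a node of degree $d$.
\item For every $\Delta\ge3$, a portless automaton of degree $\Delta$ computes $\varphi$ if and only if
  $\varphi$ is frequency-based and in $\SPACE(\log n)$.
\item A portless automaton of degree $2$ computes $\varphi$ if and only if $\varphi$ is
  frequency-based and in $\SPACE(n)$.
\end{enumerate}
\end{theorem}

We construct the automata in \S\ref{sec:barriers}--\S\ref{sec:sound}; they are correct under all fair
schedules. We prove the converse directions in \S\ref{sec:optimal}.

\subsection{Shares}\label{sec:shares}

Let $S$ be a nonempty set of nodes, the \emph{roots}. The \emph{depth} of a node is its distance from
$S$. The \emph{parents} of a node of depth $j$ are its neighbors of depth $j-1$, and its
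\emph{children} are the nodes of which it is a parent. Let $k(v)$ be the number of parents of $v$,
except that $k(r)=1$ for a root $r$. The set $\cone(v)$ consists of $v$ and its descendants. The
\emph{height} $h(v)$ is the length of a longest path from $v$ that always moves to a child.

Let $e(v)\in\N^\Lambda$ be the unit vector of the label of $v$. A node takes the full share of its own
label, adds what its children give it, and divides the result equally among its parents. The amount
it handles is
\begin{equation}\label{eq:W}
  W(v) \quad=\quad e(v) \;+\; \sum_{u \text{ child of } v} \frac{W(u)}{k(u)} .
\end{equation}

\begin{lemma}\label{lem:shares}
We have $\sum_{r\in S}W(r)=x$. If all degrees are at most $\Delta$, then for every node $v$ the vector
$(\Delta!)^{h(v)}\,W(v)$ is nonzero, and its entries are integers between $0$ and
$((\Delta+1)!)^{h(v)}$.
\end{lemma}

\begin{proof}
Sum \eqref{eq:W} over the nodes $v$ of depth $j$. A node $u$ of depth $j+1$ occurs $k(u)$ times, so it
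contributes exactly $W(u)$. Summing over $j$ gives the first claim.

For the second claim use induction on the height. Each $k(u)$ divides $\Delta!$ and each child has
smaller height, which gives integrality. The entries of $W(v)$ are at most $1$ if $h(v)=0$. Otherwise
they are at most $1+\Delta(\Delta+1)^{h(v)-1}\le(\Delta+1)^{h(v)}$.
\end{proof}

So the holding of a root $r$ has $O(h(r)+1)$ digits, while its cone has $h(r)+1$ levels in which to
store them.

\section{Example}

Let $\Lambda=\{a,b\}$ and $\Delta=3$, and write vectors with the $a$-entry first. Consider a path
$v_1v_2v_3v_4$ labeled $a,b,a,b$. The algorithm proceeds in \emph{epochs}, and at first every node is a
root.
\[
\begin{array}{c|cccc|l}
\text{epoch} & W(v_1) & W(v_2) & W(v_3) & W(v_4) & \text{roots that resign}\\ \hline
0 & (1,0) & (0,1) & (1,0) & (0,1) & v_2,\ v_4\\
1 & (1,\tfrac12) & & (1,\tfrac32) & & v_1\\
2 & & & (2,2) & & \text{none}
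\end{array}
\]
Only roots are shown, and every row sums to $(2,2)$. In epoch 1 the label of $v_2$ is shared between
$v_1$ and $v_3$.

In general we cannot expect a single root to emerge. Take the complete bipartite graph with two
$a$-nodes on one side and three $b$-nodes on the other. After epoch 0 the roots are the two $a$-nodes,
and each holds $(1,\frac32)$. They are indistinguishable, so neither will ever resign. Nor could they
divide the three $b$-nodes evenly without fractions. Still, $(1,\frac32)$ is proportional to the count
vector $(2,3)$.

The roots obtain this vector as a stream of digits in base $25$, least significant first. Modulo
$25^2$ we have $\frac12\equiv13+12\cdot25$, so each $b$-node sends the digits $13$ and $12$. A root adds
three such streams and obtains $14$ and $12$. It stores the first digit itself and the second in all
of its children. These two levels then act as the tape of a Turing machine. The machine multiplies
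$14+12\cdot25$ by $3!=6$ modulo $25^2$ and gets $9$. The $a$-entry gives $6$ in the same way, and the
vector $(6,9)$ has the same frequencies as the input.

\section{Barrier Definitions and the Barrier Rule}\label{sec:barriers}

This section applies to both kinds of automata. A \emph{routine} is an automaton with a set of
\emph{final} states, which no transition changes. It \emph{halts} from a configuration (an assignment
of states to nodes) if every node reaches a final state under the synchronous schedule. Different
nodes may do so at very different times.

A \emph{barrier definition} consists of a routine $P$ and a \emph{release map} $\iota$, which sends each
final state to a state for the same degree. A final state is \emph{terminal} if $\iota$ fixes it.

The \emph{ideal execution} from a configuration $c_0$ consists of phases $t=0,1,\dots$. Phase $t$ runs
$P$ synchronously from $c_t$. We write $s_{t,i}(v)$ for the state of $v$ after $i$ steps of this run,
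and $f_t(v)$ for the final state it reaches. A global barrier then starts the next phase from
$c_{t+1}(v)=\iota(f_t(v))$. We call $c_0$ \emph{consistent} if every phase halts. Observe that a node in
a terminal state keeps that state in all later steps and phases.

\begin{theorem}[Barrier rule]\label{thm:barrier}
For every barrier definition $(P,\iota)$ there is a routine $P^*$, each of whose states contains a
\emph{current} state of $P$, with the following properties. Let $c_0$ be consistent. Start $P^*$ with
current states $c_0$ and all other components at their initial values. Then, under every fair
schedule:
\begin{enumerate}[(1)]
\item for every node $v$ and every $T$, from some time on the current state of $v$ always has the form
  $s_{t,i}(v)$ with $t\ge T$;
\item if for some $t$ all the states $f_t(v)$ are terminal, then every node $v$ reaches a final state of
  $P^*$ whose current state is $f_t(v)$.
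\end{enumerate}
If $P$ is portless then so is $P^*$. If $P$ uses $m$ bits at a node then $P^*$ uses $O(m+1)$.
\end{theorem}

We postpone the proof to \S\ref{sec:sound}. To run several routines in turn, let $P$ be their disjoint
union and let $\iota$ advance a program counter. In the ideal execution all nonterminal nodes agree on
this counter. Part (2) shows that a finite sequence of halting routines is again a halting routine.
So is a loop of halting routines, provided that every node eventually leaves the loop by becoming
terminal. These constructions can therefore be nested, and part (1) handles an outermost loop that
runs forever. In the next two sections we reason only about ideal executions.

\section{The Portless Algorithm}\label{sec:algorithm}

Fix $\Delta\ge2$ and a frequency-based function $\varphi\in\SPACE(\log n)$. Every node keeps its label,
a root flag, and an output register. Initially every node is a root, and the output is arbitrary. The
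main program repeats the following epoch forever:
\[
\textsc{Layer};\qquad \textsc{Tournament};\qquad \textsc{Evaluate};\qquad
\text{the losing roots clear their flags.}
\]
All other registers are reset at the start of an epoch. We analyze one epoch with a nonempty root set
$S$, using the notation of \S\ref{sec:shares}.

\subsection{Layers and Waves}

\textsc{Layer} is breadth-first search. Roots are final at once, with \emph{level} $0$. Any other node
waits until it sees a final neighbor, takes that neighbor's level plus one modulo $3$, and becomes
final. A node of depth $j$ becomes final at step $j$, with level $j \bmod 3$. The depths of adjacent
nodes differ by at most one. Hence a node can now extract the multiset of its parents' states, and
that of its children's states, from what it sees.

Most of the remaining routines are waves. In a \emph{down-wave} a node waits until all its parents are
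final, computes some values, and becomes final. An \emph{up-wave} is the same with children in place
of parents. Both kinds of wave always halt.

\subsection{Digits}

Let $p=(\Delta+1)!+1$, so that every $k(v)$ is invertible modulo $p$. We define a \emph{digit}
$y_j(v)\in\{0,\dots,p-1\}^\Lambda$ and a \emph{carry} $\gamma_j(v)\in\mathbb{Z}^\Lambda$ by
$\gamma_0(v)=e(v)$ and
\begin{equation}\label{eq:digit}
  k(v)\,y_j(v) + p\,\gamma_{j+1}(v) \quad=\quad \gamma_j(v) + \sum_{u \text{ child of } v} y_j(u).
\end{equation}
Given the right side, this equation has exactly one solution. The entries of every carry lie in
$[-\Delta,\Delta]$. Indeed, if this holds for $\gamma_j(v)$, then the entries of $p\,\gamma_{j+1}(v)$ have
absolute value at most $\Delta+\Delta(p-1)$. So a single finite-state up-wave computes all the $j$th
digits and updates all the carries.

For a root $r$, let $m_j(r)$ be $1$ if $j<h(r)$ and $0$ otherwise. The $j$th \emph{symbol} of $r$ is
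$\kappa_j(r)=(y_j(r),m_j(r))$, and its \emph{key} is
\[
  \key(r) \quad=\quad \kappa_0(r)\,\kappa_1(r)\cdots\kappa_{h(r)}(r).
\]
Only the last symbol has $m_j=0$, so no key is a proper prefix of another. Fix a total order on
symbols and order keys lexicographically.

\begin{lemma}\label{lem:key}
Let $r$ be a root of height $H$. The integer vector $z(r)=(\Delta!)^{H}\,W(r)$ can be computed from
$\key(r)$ in space $O(H+1)$. In particular, roots with equal keys have equal holdings.
\end{lemma}

\begin{proof}
Put $Z_j(v)=\sum_{i<j}p^i\,y_i(v)$. Induction on $j$, using \eqref{eq:digit}, gives
\begin{equation}\label{eq:partial}
  k(v)\,Z_j(v) + p^j\,\gamma_j(v) \quad=\quad e(v) + \sum_{u \text{ child of } v} Z_j(u).
\end{equation}
Read \eqref{eq:W} and \eqref{eq:partial} modulo $p^j$, where every $k(u)$ is invertible. Induction on the
height gives $k(v)Z_j(v)\equiv W(v)$. By Lemma~\ref{lem:shares} the entries of $z(r)$ are integers in
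$[0,p^{H+1})$. Therefore
\[
  z(r) \quad=\quad (\Delta!)^H\,Z_{H+1}(r) \bmod p^{H+1}.
\]
This is arithmetic on numbers with $O(H+1)$ digits.
\end{proof}

\subsection{The Tournament}\label{sec:tournament}

Two roots \emph{touch} if their cones intersect or are joined by an edge. The cones cover a connected
graph, so any two roots are linked by a chain of touching roots.

\textsc{Tournament} compares the keys of touching roots symbol by symbol. Each root is \emph{active}
until it \emph{wins} or \emph{loses}. Each node has a \emph{cell} that can hold one symbol and is
initially empty. The routine is a loop whose round $j=0,1,\dots$ consists of four phases. Terminal
nodes take no part, but their levels and cells remain visible.
\begin{enumerate}[(T1)]
\item An up-wave computes $y_j(v)$ and updates the carry. A node with an empty cell is \emph{due} if it
  is a root or has a parent with a nonempty cell, and it is \emph{deep} otherwise. The wave also tells
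  each node whether its cone contains a deep node. A root takes this bit as $m_j(r)$.
\item A down-wave computes a symbol $\alpha(v)$. For an active root it is $\kappa_j(r)$. For any other
  node it is the maximum of $\alpha$ over its nonterminal parents. A due node writes $\alpha(v)$ into its
  cell.
\item An up-wave computes $\beta(v)$. This is the largest among the values of $\alpha$ at $v$ and its
  nonterminal neighbors and the values of $\beta$ at its children. An active root $r$ loses if
  $\beta(r)>\kappa_j(r)$. If it does not lose and $m_j(r)=0$, it wins.
\item A down-wave makes terminal every root that has won or lost, and every other node all of whose
  parents are terminal.
\end{enumerate}

\begin{lemma}\label{lem:tournament}
The tournament halts, and:
\begin{enumerate}[(1)]
\item at least one root wins;
\item two winners that touch have the same key;
\item if $r$ wins and $v\in\cone(r)$ has depth $j$, then the cell of $v$ holds $\kappa_j(r)$.
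\end{enumerate}
\end{lemma}

\begin{proof}
We first check that the phases compute what they should. The following facts hold at the start of
round $j$, by induction on $j$:
\begin{itemize}
\item the nonterminal nodes are exactly those in the cones of active roots;
\item every node with a nonempty cell has depth less than $j$;
\item every nonterminal node of depth less than $j$ has a nonempty cell.
\end{itemize}
The first fact is maintained by (T4). It implies that all children of a nonterminal node are
nonterminal, so (T1) computes the correct digits. It also implies that a nonterminal node other than
a root has a nonterminal parent. Together with the other two facts, this shows that a nonterminal node
is due exactly when its depth is $j$, and deep exactly when its depth exceeds $j$. Hence (T1) computes
$m_j(r)$ correctly, and (T2) maintains the last two facts.

A root $r$ is no longer active after round $h(r)$. So every node eventually becomes terminal, and the
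tournament halts.

In round $j$, the value $\alpha(v)$ is the maximum of $\kappa_j(r')$ over the active roots $r'$ whose
cones contain $v$. Therefore, for an active root $r$,
\[
  \beta(r) \quad=\quad \max\,\{\kappa_j(r') \mid r' \text{ is active and touches } r\}.
\]
Consequently, if two touching roots are active in some round and neither loses in it, their symbols
in that round are equal.

For (1), take a root $r$ with the largest key. If it lost in round $j$, some touching active root $r'$
would have $\kappa_j(r')>\kappa_j(r)$. Their earlier symbols would be equal, so $\key(r')>\key(r)$, a
contradiction. For (2), the symbols of two touching winners agree up to and including the round in
which the first of them wins. That symbol has $m_j=0$, so both keys end there. For (3), we have
$j\le h(r)$, so $r$ is active in round $j$ and $v$ is due. Since $r$ does not lose,
$\kappa_j(r)\le\alpha(v)\le\beta(r)=\kappa_j(r)$.
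\end{proof}

\subsection{Evaluation}\label{sec:evaluate}

Consider a Turing machine that takes $\key(r)$, computes $z(r)$, and returns $\varphi(3z(r))$. The factor
$3$ only ensures that the argument is in the domain of $\varphi$. We have $\log|3z(r)|=O(h(r)+1)$, so by
Lemma~\ref{lem:key} the machine needs space $O(h(r)+1)$. With a larger tape alphabet it never leaves
the squares that hold the key.

We regard this machine as a one-dimensional cellular automaton. Each square records its contents and,
if the head is there, the control state. When the computation ends, the head sweeps the tape and
leaves every square in a final state that contains the answer.

\textsc{Evaluate} has four phases.
\begin{enumerate}[(E1)]
\item A down-wave marks as \emph{live} the nodes in the cones of the winners.
\item An up-wave marks a live node as a \emph{tape node} if its cell holds a symbol with $m_j=0$, or if
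  one of its children is a tape node.
\item The tape nodes run the cellular automaton, starting from their cells. Each uses any tape parent
  as its left neighbor and any tape child as its right neighbor. All other nodes are final at once.
\item A down-wave carries each winner's answer to the output registers in its cone.
\end{enumerate}

\begin{lemma}\label{lem:evaluate}
\textsc{Evaluate} halts. If $r$ is a winner, every node of $\cone(r)$ then outputs $\varphi(3z(r))$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tournament}(2), all winners whose cones contain a given live node $v$ have the same
key. Call it the key of $v$. The children and the live parents of $v$ have this key too. By
Lemma~\ref{lem:tournament}(3), if $v$ has depth $j$ then its cell holds the $j$th symbol of its key.

The cone of a winner $r$ contains a path from $r$ to a node of depth $h(r)$, so $r$ is a tape node. A
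tape node that is not a root has a live parent, and that parent is a tape node. A tape node that does
not hold the last symbol of its key has a tape child. Induction on the steps of (E3) now shows that
every tape node of depth $j$ has the state of square $j$ in the computation on its own key. In
particular, it does not matter which tape parent or tape child it consults. So (E3) halts with the
correct answer at every winner. Winners that share a descendant have the same answer, so (E4) is
unambiguous.
\end{proof}

\subsection{The Main Loop}\label{sec:mainloop}

By Lemmas~\ref{lem:tournament} and \ref{lem:evaluate}, every epoch halts and leaves a nonempty subset of
the roots. From some epoch on, the set $S$ is therefore constant and every root wins. Touching roots
then have equal keys, so all roots have equal keys. By Lemma~\ref{lem:key} they have equal holdings, and
Lemma~\ref{lem:shares} gives $W(r)=x/|S|$, which is \eqref{eq:equal}. Thus $3z(r)$ is proportional to $x$.
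Every node is live, so in this epoch and all later ones (E4) writes $\varphi(x)$ into every output
register. No other phase changes these registers.

By Theorem~\ref{thm:barrier}(1), the resulting automaton computes $\varphi$ under every fair schedule.
This proves the ``if'' direction of Theorem~\ref{thm:main}(2).

Now let $\Delta=2$, and assume only that the frequency-based function $\varphi$ is in $\SPACE(n)$. A node
with two parents has no children, so $2W(r)$ is an integer vector. The cone of $r$ has at most
$2h(r)+1$ nodes, so $|W(r)|\le2h(r)+1$. We let the machine of \S\ref{sec:evaluate} recover $6W(r)$ from
$z(r)$ and return $\varphi(6W(r))$. This again takes space $O(h(r)+1)$, and the rest of the proof is
unchanged. We obtain the ``if'' direction of Theorem~\ref{thm:main}(3).

\section{Port Numbers}\label{sec:ports}

With ports, a node can give its whole share to one parent. Cones then become disjoint trees, and every
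node of a tree can contribute its own memory. Let $\varphi\in\SPACE(n)$ be frequency-based. Degrees are
now unbounded. We make three changes to the algorithm.

\paragraph{Parents.} After \textsc{Layer}, each node other than a root selects the parent with the least
port number and informs it. From then on, ``parent'' and ``child'' refer only to the selected edges.
We have $k(v)=1$ everywhere, and $W(r)$ is the count vector of the tree $\cone(r)$. These vectors sum
to $x$.

\paragraph{Keys.} We use \eqref{eq:digit} with $p=2$. At a node of degree $d$ the entries of the carry
stay between $0$ and $d$. We drop the cells and redefine $m_j(r)$ to be $1$ exactly when
$\gamma_{j+1}(v)\ne0$ for some $v\in\cone(r)$. The up-wave (T1) computes this bit. The key ends at the
first $j$ with $m_j(r)=0$.

Such a $j$ exists. If $2^{j+1}>|x|$, then the congruence $Z_{j+1}(v)\equiv W(v)$ modulo $2^{j+1}$ is an
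equality at every node, so all carries vanish by \eqref{eq:partial}. Conversely, if $m_j(r)=0$ then
\eqref{eq:partial} gives $Z_{j+1}(r)=W(r)$. So keys are finite and determine holdings, and no key is a
proper prefix of another. The proofs of halting and of parts (1) and (2) of
Lemma~\ref{lem:tournament} apply as before.

\paragraph{Tapes.} Each tree uses its depth-first traversal as a tape, with children ordered by port. A
node with $c$ children is visited $c+1$ times and stores one square per visit. The first of these
squares holds its label. The tape has $2|W(r)|-1$ squares, and its two ends are at the root.
Consecutive squares lie at the two ends of a tree edge, and each edge serves two such pairs. So the
tree can simulate a one-dimensional cellular automaton using messages from a fixed alphabet. It runs a
machine that counts the labels and computes $\varphi(3W(r))$ in space $O(|W(r)|)$. A down-wave then
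distributes the answer.

\medskip

The argument of \S\ref{sec:mainloop} shows that the outputs stabilize to $\varphi(x)$. A node of degree $d$
stores $O(d)$ bits for its ports, squares, and carry. All messages have constant size, and the barrier
rule is nested to a constant depth. This proves the ``if'' direction of Theorem~\ref{thm:main}(1).

\section{Soundness of the Barrier Rule}\label{sec:sound}

We now prove Theorem~\ref{thm:barrier}.

\paragraph{States.} In $P^*$ a node $v$ holds two states $\cur(v)$ and $\prev(v)$ of $P$, a phase number
$t(v)$, a step number $i(v)$, and a mode. The mode is \emph{running}, \emph{waiting}, or \emph{retired}.
Initially $\cur(v)=\prev(v)=c_0(v)$, both numbers are $0$, and the node is running. The retired states
are the final states of $P^*$. We call a node \emph{present} if it has not retired. For now $t(v)$ and
$i(v)$ are natural numbers; we reduce them modulo $3$ at the end.

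\paragraph{Rules.} An activated present node $v$ applies the first rule below whose condition holds. If
there is none, it does nothing.
\begin{description}
\item[Retire.] If $\cur$ is terminal at $v$ and at all its neighbors, then $v$ retires.
\item[Release.] Suppose that $v$ is waiting, and that every present neighbor $u$ either has
  $t(u)=t(v)+1$ or is waiting with $t(u)=t(v)$. Then $v$ increments $t(v)$, sets $i(v)=0$, replaces
  $\cur(v)$ by $\iota(\cur(v))$, and resumes running.
\item[Arrive.] Suppose that $v$ is running with $\cur(v)$ final, and that every present neighbor $u$ has
  $t(u)=t(v)$ and $\cur(u)$ final. Then $v$ starts waiting.
\item[Step.] Suppose that $v$ is running, and that every present neighbor $u$ has $t(u)=t(v)$ and either
  is waiting or has $i(u)\in\{i(v),i(v)+1\}$. Then $v$ copies $\cur(v)$ to $\prev(v)$ and increments
  $i(v)$. If $\cur(v)$ is not final, $v$ also applies the transition of $P$ to it. For each neighbor $u$
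  it uses $\cur(u)$ if the two step numbers were equal, and $\prev(u)$ otherwise.
\end{description}

\paragraph{Invariants.} The following hold for every present node $v$ and every present neighbor $u$.
\begin{enumerate}[({I}1)]
\item We have $t(u)\le t(v)+1$. If equality holds, then $v$ is waiting and $u$ is running with $i(u)=0$.
\item If $t(u)=t(v)$ and both nodes are running, then $|i(u)-i(v)|\le1$.
\item If $v$ is waiting, then $\cur(v)$ is final. If $\cur(v)$ is not final, then no neighbor of $v$ is
  retired, and none is waiting in phase $t(v)$.
\item We have $\cur(v)=s_{t(v),i(v)}(v)$. If $i(v)>0$, then $\prev(v)=s_{t(v),i(v)-1}(v)$.
\end{enumerate}
They hold initially. We check that they survive any set of simultaneous activations.

For (I1), a node moves ahead of a neighbor only by Release, and that neighbor is then waiting. A node
that is ahead of a present neighbor cannot apply Release, Arrive, or Step.

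For (I2), when a node is released into the phase of a neighbor, both step numbers are $0$ by (I1).
Afterwards, if the step numbers of two running neighbors differ, only the one that is behind can apply
Step.

For (I3), a neighbor of $v$ arrives in a phase only when $\cur(v)$ is final in that phase, and $\cur(v)$
does not change again within the phase. A neighbor retires only when $\cur(v)$ is terminal, and then
$\cur(v)$ never changes again.

For (I4), Release turns $f_t(v)$ into $c_{t+1}(v)$. Step leaves a final state unchanged, as the ideal
execution does. If $v$ applies Step in a state that is not final, then by (I3) all its neighbors are
running, in its own phase. It therefore reads $s_{t(v),i(v)}(u)$ from each neighbor $u$, as required.

\paragraph{Progress.} We show by induction on $t$ that eventually every present node has phase number
at least $t$. Suppose that this holds for $t$, and wait until no more nodes will retire. The set $R$ of
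nodes running in phase $t$ can now only shrink, so it is eventually constant.

Assume that this constant set is nonempty. By (I1), all present neighbors of nodes in $R$ are in phase
$t$. By (I2), a node of $R$ with the least step number satisfies the condition of Step, and continues
to do so until it is activated. It then applies Step, since Retire or Arrive would remove it from $R$.
By fairness, the least step number in $R$ grows without bound. Phase $t$ of the ideal execution halts,
so by (I4) all nodes of $R$ eventually have final current states. So do the waiting nodes. Then Arrive
applies to every node of $R$, a contradiction.

Hence $R$ becomes empty. Every node waiting in phase $t$ then satisfies the condition of Release until
it is activated. This completes the induction.

Part (1) of the theorem follows from progress and (I4). For a retired node it holds because its
current state is terminal, and so equals its ideal state in all later phases. Under the hypothesis of
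part (2), all current states eventually become terminal, and then every node retires.

\paragraph{Erasure.} The rules compare phase numbers only between present neighbors. They compare step
numbers only between running neighbors in the same phase. By (I1) and (I2) these differences lie in
$\{-1,0,1\}$, so both numbers can be stored modulo $3$.

A node keeps no information about individual neighbors beyond what $P$ keeps, so $P^*$ is portless if
$P$ is. With ports, a node displays on each edge its two residues, its mode, whether $\cur$ is final,
whether $\cur$ is terminal, and the messages that $\cur$ and $\prev$ would display on that edge. This is
a fixed finite alphabet. The memory bound is immediate. \qed

\section{Optimality}\label{sec:optimal}

Call a partition of a network into independent sets \emph{uniform} if nodes in the same class have the
same label and the same view of the classes. With ports, this means that equal ports lead to the same
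class and arrive there on equal ports. Without ports, it means that they have the same number of
neighbors in each class.

A \emph{sweep} is one step of the synchronous schedule. For sequential schedules, a sweep activates
the classes in a fixed order, one node at a time. Classes are independent sets, so this has the same
effect as activating each class at once. In both cases, the nodes of a class have the same state after
every sweep.

Suppose that there are $\ell$ classes and that degrees are at most three. The configuration after a
sweep can then be stored in $O(\ell)$ bits, and it determines the next one. After $2^{O(\ell)}$ sweeps
the sequence has entered its final cycle, on which every output must be $\varphi(x)$. So, given the
classes, we can compute $\varphi(x)$ in space $O(\ell)$.

\paragraph{Rings.} Let an automaton of either kind compute $\varphi$, and let $w$ be a word with count
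vector $x$. Label a ring with $w^m$, and let port $1$ always point clockwise. The positions modulo
$|w|$ form a uniform partition, and the evolution of its classes does not depend on $m$. Hence
$\varphi(mx)=\varphi(x)$. There are $|x|$ classes, so $\varphi\in\SPACE(n)$. This finishes the proof of parts
(1) and (3) of Theorem~\ref{thm:main}.

\paragraph{Trees.} It remains to show that a portless automaton of degree at least three is confined
to $\SPACE(\log n)$. We do so by arranging the input into a network with very few classes.

Every positive integer $q$ can be written as $\sum_{i=0}^{g}d_i2^i$ with all $d_i\in\{1,2\}$. To see this,
choose $d_0\equiv q$ modulo $2$ and continue with $(q-d_0)/2$. Write each nonzero entry of $x$ in this way,
counting a term with $d_i=2$ as two copies of $2^i$. Collect all these powers of two, each tagged with
its label, and sort them:
\[
  n_1\le n_2\le\dots\le n_\ell, \qquad \ell\le2|\Lambda|\log_2(|x|+1).
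\]
No power of two below the largest is skipped. So $n_1=1$, and each ratio $n_{j+1}/n_j$ is $1$ or $2$.

Build a tree whose $j$th level has $n_j$ nodes, all carrying the label attached to $n_j$. Give each
node of level $j<\ell$ exactly $n_{j+1}/n_j$ children. This tree has count vector $x$ and maximum degree at
most three, and its levels form a uniform partition for portless automata. The list of labels and
ratios is computable from $x$ in space $O(\log|x|)$. Hence $\varphi\in\SPACE(\log n)$, which finishes the
proof of Theorem~\ref{thm:main}. \qed

\begin{corollary}
The properties ``$x_a$ divides $x_b$'' and ``$x_a\ge\sqrt2\,x_b$'' are computable with ports, and without
ports under any degree bound. Some function is computable with ports but not by any portless automaton
of degree three.
\end{corollary}

\begin{proof}
Both properties are frequency-based and in $\SPACE(\log n)$. By the space hierarchy theorem \cite{SHL},
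there is a set $L$ of positive integers such that $m\in L$ can be decided in space $O(m)$ but not in
space $O(\log m)$. The property ``$x_b>0$ and $x_a/x_b\in L$'' is frequency-based and in $\SPACE(n)$. It is
not in $\SPACE(\log n)$, since its value at $(3m,3)$ decides whether $m\in L$.
\end{proof}

\section{Limitations and Future Work}

We have not optimized the time to stabilization. An epoch may remove only one root, and every epoch
reruns a Turing machine. For linear tests the specialized algorithms of \cite{HOT,CGHE} are simpler. We
also assume that nodes start in their initial states and that the graph never changes. The barrier
rule is not self-stabilizing.

Theorem~\ref{thm:main} concerns functions of the label counts, as do the two questions it answers. It
says nothing about properties of the graph itself. It also leaves aside portless networks of unbounded
degree in which memory may grow with the degree. The upper limit $\SPACE(\log n)$ still applies there,
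but our choice of base $p$ needs a degree bound.

\section{Related Work}\label{sec:related}

Angluin \cite{Ang} introduced the covering argument behind our treatment of rings. Yamashita and Kameda
\cite{YK} and Boldi and Vigna \cite{BV} developed the theory of views and fibrations, of which our
uniform partitions are an instance. Charron-Bost and Lambein-Monette \cite{CBLM} show that, when memory
may grow with the network, symmetric links and port numbers both give exactly the frequency-based
functions. Theorem~\ref{thm:main} shows that finite memory separates these two models.

The closest results for finite memory are those of \cite{HOT,CGHE}. Their algorithms move bounded
integer loads between neighbors. They too rely on a conserved sum, but they extract only a bounded
amount of information about the average. Czerner \emph{et al.}\ also show that portless automata of
bounded degree reach nondeterministic linear space when the scheduler is pseudo-stochastic. Such a
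scheduler breaks symmetry, and an adversarial one need not. Population protocols likewise get
asymmetry from their scheduler. They compute the semilinear predicates \cite{AAER}, and have recently
been extended with an order on the agents \cite{BCCGMV}.

Several of our ingredients are classical. Keeping a previous state and a counter modulo three is
Nakamura's method for asynchronous cellular automata \cite{Nak}; Awerbuch's $\alpha$-synchronizer
\cite{Awe} is a close relative. Our barrier rule adds a second level of time, so that a node can enter
a new phase while distant nodes are still in the old one. Networks of finite automata with a
distinguished node, and their use of spanning trees, go back to Rosenstiehl, Fiksel, and Holliger
\cite{RFH}. Splitting a conserved mass among neighbors is familiar from gossip algorithms \cite{KDG}.
Computing with fractions from the least significant digit is $p$-adic arithmetic as in \cite{HH}, and
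eliminating candidates digit by digit is standard in leader election. Fractional ownership in
separation logic is developed in \cite{BCOP}, and its redistribution at barriers in \cite{HG}.

\paragraph{Connection to a result by Bacquey.} Bacquey \cite{Bac14} shows that a cellular automaton on
a periodic configuration can merge intervals until it has isolated copies of a minimal period, and can
then compute on each copy. He later treated two-dimensional periodic configurations \cite{Bac17}. An
oriented ring is a periodic configuration, and our outer loop follows the same plan of growing regions
until they look alike. His setting supplies a fixed geometry with named directions. Without ports
there may be no partition into equal regions at all, as the bipartite example shows. Fractional shares
take the place of that partition, and Lemma~\ref{lem:shares} shows that they still fit in the available
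memory.

\section{Conclusion}

We have characterized the functions of the label counts that anonymous networks of finite automata can
compute. They are the frequency-based functions in linear space when nodes have ports, and those in
logarithmic space when nodes are portless and the degree bound is at least three. The algorithm for
both cases reassigns ownership of the input at barriers. Because the total is conserved, owners that
can no longer tell their holdings apart each hold a scale model of the whole input.

\end{document}
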